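\documentclass[12pt]{amsart}

\newcommand\ff{\varphi}
\newcommand\cA{\mathcal{A}}
\newcommand\CC{\mathbf{C}}

\begin{document}

\title{Free cumulants of products by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Krawczyk and Speicher for free
cumulants with products as arguments. One product of moments is expanded
in two ways, and equal terms are cancelled. The proof starts from the
moment-cumulant relation and treats all non-crossing partitions alike.
It needs neither the M\"obius function nor a factorization of the join
condition over blocks.
\end{abstract}
\maketitle

\section*{Introduction}

Much of Voiculescu's free probability theory \cite{VDN} can be expressed
through the free cumulants of Speicher \cite{S1}. These functionals are
multilinear, so sums of random variables cause no difficulty. Products
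are handled by a theorem of Krawczyk and Speicher
\cite[Theorem 2.2]{KS}, the free analogue of a formula of Leonov and
Shiryaev \cite{LS}. It writes a cumulant of products as a sum of
cumulants of the individual factors, over those non-crossing partitions
which have a prescribed join with the partition into products.

The proofs known to us are of two kinds.
\begin{itemize}
\item
The proof in \cite{KS} is an induction on the number of arguments, with
a base case and two separate steps. For a partition with several blocks,
both sides of the formula are factorized, including the condition on the
join. For the partition with one block, all other terms are subtracted
from a moment.
\item
The shorter, now standard proof uses M\"obius inversion
\cite[Theorem 11.12]{NS}; see also \cite{S2} and, for a particularly
compact version, \cite[Section 2]{L}. The cumulant is expanded in
moments, the M\"obius function is transported to a larger lattice, and
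the result is evaluated by a partial M\"obius inversion. For classical
cumulants, the M\"obius function of the partition lattice was used in
this spirit by Speed \cite{Sp}.
\end{itemize}

Our observation is that the subtraction step of \cite{KS} works for
every partition, provided that one subtracts from a product of moments
instead of a single moment. This step is then the whole proof. It takes
one line of equalities, and the random variables stay fixed throughout.

The gain over \cite{KS} is that the case distinction and the
factorization of the join condition disappear. The gain over the
standard proof is smaller: we use only some of its ingredients, and none
of the facts about the M\"obius function (see Remarks 2.3). We claim no
new principle. All three proofs rest on the fact that a function on a
finite partially ordered set is determined by its sums over principal
ideals, which also underlies M\"obius inversion \cite{R}. We have not
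seen the present arrangement in print, but experts may well know it.

Section 1 fixes the definitions. Section 2 contains the theorem and its
proof. In Section 3 the same argument is applied to the nested products
considered in \cite{KS}. No earlier result is used in the proofs.

\section{Preliminaries}

\subsection{Random variables.}
Let $\cA$ be a unital complex algebra and $\ff:\cA\to\CC$ a linear
functional with $\ff(1)=1$. Elements of $\cA$ are called
{\it random variables}. We assume neither positivity nor the trace
property.

Put $[n]:=\{1,\dots,n\}$. For a tuple $a=(a_1,\dots,a_n)$ of random
variables and a non-empty set $V=\{v_1<\dots<v_p\}\subset[n]$, we write
$a_V:=a_{v_1}\cdots a_{v_p}$.

\subsection{Partitions.}
1) A {\it crossing} of a partition of a linearly ordered set consists of
points $p<q<r<s$ with $p,r$ in one block and $q,s$ in another. The
partitions of $[n]$ without crossings form the set $NC(n)$ of Kreweras
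\cite{K}. We write $\pi\leq\omega$ if $\pi$ refines $\omega$. The
smallest and largest elements of $NC(n)$ are denoted by $0_n$ and $1_n$.
\\
2) The {\it join} $\pi\vee\sigma$ is the least upper bound of $\pi$ and
$\sigma$ in $NC(n)$. (It is the common refinement of all their upper
bounds in $NC(n)$.) Thus, for $\pi,\sigma,\omega\in NC(n)$ with
$\sigma\leq\omega$,
\begin{equation}\label{join}
\pi\leq\omega\quad\Longleftrightarrow\quad\pi\vee\sigma\leq\omega.
\end{equation}

\subsection{Free cumulants.}
1) The {\it free cumulants} $k_n:\cA^n\to\CC$ are defined recursively by
\begin{equation}\label{def}
\ff(a_1\cdots a_n)=\sum_{\pi\in NC(n)}k_\pi[a].
\end{equation}
Here $k_\pi[a]$ is the product of the numbers
$k_p(a_{v_1},\dots,a_{v_p})$ over the blocks $\{v_1<\dots<v_p\}$ of
$\pi$.
\\
2) Let $\omega\in NC(n)$. Writing down \eqref{def} for each block of
$\omega$ and multiplying out gives
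\begin{equation}\label{blocks}
\prod_{W\in\omega}\ff(a_W)
=\sum_{\substack{\pi\in NC(n)\\ \pi\leq\omega}}k_\pi[a].
\end{equation}
Indeed, the expansion has one term $k_\pi[a]$ for each way of choosing a
non-crossing partition of every block of $\omega$. The resulting $\pi$
are exactly the non-crossing refinements of $\omega$, because a crossing
between two blocks of $\pi$ lying in different blocks of $\omega$ would
be a crossing of $\omega$.

\section{Main combinatorial result}

\subsection{Notation.}
Fix integers $0=i_0<i_1<\dots<i_m=n$ and random variables
$a=(a_1,\dots,a_n)$. Put
\[
I_j:=\{i_{j-1}+1,\dots,i_j\},\qquad A_j:=a_{I_j}\qquad(j=1,\dots,m),
\]
and let $A:=(A_1,\dots,A_m)$ and $\sigma:=\{I_1,\dots,I_m\}\in NC(n)$.
For a non-empty set $V\subset[m]$ let $\hat V:=\bigcup_{j\in V}I_j$, so
that $A_V=a_{\hat V}$. For a partition $\tau$ of $[m]$ let
$\hat\tau:=\{\hat V:V\in\tau\}$.

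The partitions of $[n]$ refined by $\sigma$ are precisely the
$\hat\tau$, and $\hat\rho\leq\hat\tau$ means the same as $\rho\leq\tau$.
A crossing of $\tau$ gives one of $\hat\tau$, by picking a point in each
of the four intervals. Conversely, successive points of a crossing of
$\hat\tau$ lie in different blocks, hence in different intervals, and so
they give a crossing of $\tau$. Therefore
\begin{equation}\label{hat}
NC(m)\to\{\omega\in NC(n):\omega\geq\sigma\},\qquad
\tau\mapsto\hat\tau,
\end{equation}
is an order isomorphism.

\subsection{Theorem \cite{KS}.}
For every $\tau\in NC(m)$ we have
\begin{equation}\label{main}
k_\tau[A_1,\dots,A_m]
=\sum_{\substack{\pi\in NC(n)\\ \pi\vee\sigma=\hat\tau}}
k_\pi[a_1,\dots,a_n].
\end{equation}

\medskip

The mechanism of the proof can already be seen in
\[
k_2(a_1a_2,a_3a_4)=\ff(a_1a_2a_3a_4)-\ff(a_1a_2)\ff(a_3a_4).
\]
The first moment is the sum of $k_\pi[a]$ over all fourteen
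$\pi\in NC(4)$. The product of moments cancels the four terms with
$\pi\leq\sigma=\{\{1,2\},\{3,4\}\}$. The ten remaining terms are those
with $\pi\vee\sigma=1_4$.

\begin{proof}
We use induction on $\tau$ in the finite partially ordered set $NC(m)$,
so we may assume \eqref{main} for all $\rho<\tau$. Apply \eqref{blocks}
once to $A$ and $\tau$, and once to $a$ and $\hat\tau$. Since
$A_V=a_{\hat V}$, we get
\[
\sum_{\rho\leq\tau}k_\rho[A]
=\prod_{V\in\tau}\ff(A_V)
=\sum_{\pi\leq\hat\tau}k_\pi[a]
=\sum_{\rho\leq\tau}\ \sum_{\pi\vee\sigma=\hat\rho}k_\pi[a],
\]
where $\rho\in NC(m)$ and $\pi\in NC(n)$. The last equality sorts the
$\pi$ by their join with $\sigma$. By \eqref{hat} this join is
$\hat\rho$ for exactly one $\rho$, and by \eqref{join} we have
$\pi\leq\hat\tau$ if and only if $\rho\leq\tau$.

The terms with $\rho<\tau$ at the two ends are equal by assumption.
Cancelling them leaves \eqref{main}.
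\end{proof}

\subsection{Remarks.}
1) For $\tau=0_m$ there is nothing to cancel, so no separate base case
is needed. For $\tau=1_m$ the theorem takes its most familiar form,
\[
k_m(A_1,\dots,A_m)=\sum_{\pi\vee\sigma=1_n}k_\pi[a],
\]
and the argument above is Step $2^\circ$ of the proof in \cite{KS}.
\\
2) For comparison, let $\mu_n$ be the M\"obius function of $NC(n)$. The
standard proof \cite{NS,L} amounts to the calculation
\begin{align*}
k_\tau[A]
&=\sum_{\rho\leq\tau}\mu_m(\rho,\tau)\prod_{V\in\rho}\ff(A_V)\\
&=\sum_{\sigma\leq\omega\leq\hat\tau}\mu_n(\omega,\hat\tau)
  \prod_{W\in\omega}\ff(a_W)\\
&=\sum_{\pi}k_\pi[a]
  \sum_{\pi\vee\sigma\leq\omega\leq\hat\tau}\mu_n(\omega,\hat\tau)
 =\sum_{\pi\vee\sigma=\hat\tau}k_\pi[a].
\end{align*}
It uses \eqref{join}, \eqref{blocks} and \eqref{hat}, as we do. In
addition it needs the M\"obius function and three facts about it: the
inversion formula, the identity
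$\mu_m(\rho,\tau)=\mu_n(\hat\rho,\hat\tau)$, and the vanishing of its
sums over non-trivial intervals. In the proof above all of this is
replaced by the final cancellation.

\section{Application to nested products}

In \cite[Remarks 2.7]{KS} the theorem is extended to partitions $\sigma$
whose blocks need not be intervals, with the details left to the reader.
Proofs by M\"obius inversion are in \cite[Proposition 10.11]{NS} and
\cite[Section 2]{L}. The argument of Section 2 covers this case too.

\subsection{Notation.}
Let $\sigma\in NC(n)$ be arbitrary. Define numbers $k^\sigma_\omega[a]$,
for $\omega\geq\sigma$ in $NC(n)$, recursively by
\begin{equation}\label{nested}
\sum_{\sigma\leq\nu\leq\omega}k^\sigma_\nu[a]
=\prod_{W\in\omega}\ff(a_W).
\end{equation}
Then $k^\sigma_{1_n}$ is the cumulant $k^\sigma$ of \cite{KS}, which is
defined there by the inverted form of this system.

\subsection{Proposition.}
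For all $\sigma\leq\omega$ in $NC(n)$ we have
\[
k^\sigma_\omega[a]
=\sum_{\substack{\pi\in NC(n)\\ \pi\vee\sigma=\omega}}k_\pi[a].
\]

\begin{proof}
By \eqref{join} and \eqref{blocks},
\[
\sum_{\sigma\leq\nu\leq\omega}\ \sum_{\pi\vee\sigma=\nu}k_\pi[a]
=\sum_{\pi\leq\omega}k_\pi[a]
=\prod_{W\in\omega}\ff(a_W).
\]
Compare this with \eqref{nested} and, by induction on $\omega$, cancel
the terms with $\nu<\omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{KS}
B. Krawczyk and R. Speicher,
{\it Combinatorics of free cumulants},
J. Combin. Theory Ser. A {\bf 90} (2000), 267--292.
Statement numbers refer to arXiv:math/9905094.

\bibitem{K}
G. Kreweras,
{\it Sur les partitions non crois\'ees d'un cycle},
Discrete Math. {\bf 1} (1972), 333--350.

\bibitem{L}
F. Lehner,
{\it Free nested cumulants and an analogue of a formula of Brillinger},
arXiv:1312.5671.

\bibitem{LS}
V. P. Leonov and A. N. Shiryaev,
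{\it On a method of calculation of semi-invariants},
Theory Probab. Appl. {\bf 4} (1959), 319--329.

\bibitem{NS}
A. Nica and R. Speicher,
{\it Lectures on the Combinatorics of Free Probability},
London Math. Soc. Lecture Note Ser. 335, Cambridge Univ. Press, 2006.

\bibitem{R}
G.-C. Rota,
{\it On the foundations of combinatorial theory I. Theory of M\"obius
functions},
Z. Wahrscheinlichkeitstheorie Verw. Gebiete {\bf 2} (1964), 340--368.

\bibitem{Sp}
T. P. Speed,
{\it Cumulants and partition lattices},
Austral. J. Statist. {\bf 25} (1983), 378--388.

\bibitem{S1}
R. Speicher,
{\it Multiplicative functions on the lattice of non-crossing partitions
and free convolution},
Math. Ann. {\bf 298} (1994), 611--628.

\bibitem{S2}
R. Speicher,
{\it A conceptual proof of a basic result in the combinatorial approach
to freeness},
Infin. Dimens. Anal. Quantum Probab. Relat. Top. {\bf 3} (2000),
213--222.

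\bibitem{VDN}
D. Voiculescu, K. Dykema and A. Nica,
{\it Free Random Variables},
CRM Monograph Series 1, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
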